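\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Identifiability of General Link Noise in Quantum Network Tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Background and Objectives}

Quantum State Tomography (QST) and Quantum Process Tomography (QPT) reconstruct a general state or channel to which the experimenter has direct access \cite{james,mohseni}. Quantum Network Tomography (QNT) must reconstruct the $L$ links of a network from probes that begin and end at monitors \cite{qnt}. Raghunadhan \emph{et al.}\ \cite{source} compare the three problems through the Fisher Information Matrix (FIM). For depolarizing links, they prove that the QNT FIM has the same rank as the path-link incidence matrix $\mathbf A$, and that local and global identifiability agree (see also \cite{learn}).

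In that comparison a state has 15 parameters and a channel has 12, but a link has one. Related work keeps depolarizing links and adds imperfect Bell-state measurements (BSMs), memory decoherence and loss \cite{bsm,nonideal}. Pauli channels can be identified by merging probes at intermediate nodes \cite{mergecast} or by using distillation \cite{freeride}, and general channels have been characterized experimentally on a three-node ring \cite{telephone}. Identifiability of general channels on arbitrary topologies is an open problem raised in \cite{qnt} and restated in \cite{mergecast}, which settles the Pauli case.

This work lets every link be a general two-qubit state or single-qubit channel, with the signs of its three diagonal Pauli correlations known. The monitors measure in Pauli bases and keep the individual BSM outcomes that entanglement swapping already produces. We obtain four results.
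\begin{enumerate}
\item We give the exact FIM rank for every probe set at every interior parameter value, and show that local and global identifiability still agree. All $15L$ parameters are identifiable everywhere exactly when $\rank\mathbf A=L$.
\item Generic links need only an odd-cycle condition at each repeater. One probe can then replace the $L$ probes that depolarizing links require.
\item We characterize the topologies that are generically identifiable from simple paths. On some $n$-node networks two monitors suffice, while depolarizing links need at least $3n/8$.
\item For links with maximally mixed marginals, the information that a probe gives about link quality decays exponentially with its length. If the marginals are bounded away from maximally mixed, the smallest FIM eigenvalue has a lower bound independent of network size.
\end{enumerate}

Two ideas are borrowed from Pauli-noise learning: Fourier transforming a measurement record to obtain products of parameters \cite{zhang,hines}, and describing the unlearnable directions by potentials on a graph \cite{chen}. The effect of averaging over swap outcomes is studied in \cite{davies}, and the classical theory of simple-path identifiability is in \cite{ma}.

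\section{Methodology}

\subsection{Network model and probe statistics}

Let $G=(V,E)$ be a connected simple graph with $L\ge1$ links and a nonempty set of monitors. The other nodes are \emph{repeaters}. The two ends of a link $e$ are its \emph{ports} $e^-$ and $e^+$. Each use of $e$ delivers to these ports an independent copy of an unknown state $\rho_e$, with coordinates
\begin{equation}
R_e[a,b]=\Tr[\rho_e\,\sigma_a\otimes\sigma_b],\qquad a,b\in\{0,1,2,3\}.
\end{equation}
Here $\sigma_0=I$, so $R_e[0,0]=1$ and $R=(R_e)_{e\in E}$ has $15L$ free entries. The parameter set $\Omega$ is the open set on which every $\rho_e$ is positive definite and
\begin{equation}\label{signs}
R_e[1,1]>0,\qquad R_e[2,2]<0,\qquad R_e[3,3]>0 .
\end{equation}
These are the signs for $|\Phi^+\rangle$, and they hold whenever the fidelity with $|\Phi^+\rangle$ exceeds $1/2$. They also hold for the Werner states $R_e=\operatorname{diag}(1,w,-w,w)$, $0<w<1$, produced by depolarizing links.

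A \emph{probe} $P$ is a walk of $k_P\ge1$ steps between two monitors, which may coincide. We assume that every link lies on some probe. Each step, or \emph{traversal}, consumes one copy of the link state, and consecutive copies are swapped at their common node. A \emph{plain} swap is a BSM, which measures the commuting observables $\sigma_a\otimes\sigma_a$, $a=1,2,3$. We also consider \emph{rotated} swaps, in which a single-qubit Clifford gate precedes the BSM. They measure $\sigma_a\otimes\sigma_{a+j}$, with $j$ uniform in $\{0,1,2\}$ and indices cyclic in $\{1,2,3\}$. The two terminal qubits are measured in uniformly random Pauli bases.

Let $y$ list all settings and outcomes of one run of $P$, and let $p_y^P$ be its probability. For one run of each probe, the FIM $F$ is the quadratic form
\begin{equation}
F(\dot R)=\sum_P F_P(\dot R),\qquad F_P(\dot R)=\sum_y\frac{(\dot p^P_y)^2}{p^P_y},
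\end{equation}
where a dot denotes the derivative in the direction $\dot R$. A point $R$ is \emph{globally identifiable} if no other point of $\Omega$ has the same statistics. It is \emph{locally identifiable} if no other point in some neighborhood does.

A \emph{labeling} of a probe gives each of its $2k_P$ qubits a label in $\{0,1,2,3\}$. The two labels at a plain swap must be equal, and those at a rotated swap must be both zero or both nonzero. The \emph{moment} of a labeling is the expectation of the corresponding Pauli product. Since the copies are independent, it is the monomial
\begin{equation}\label{moment}
m=\prod_{\text{traversals}}R_e[\text{label at }e^-,\ \text{label at }e^+].
\end{equation}
The terminal projectors are $(I\pm\sigma_a)/2$. The swap projectors are $(I+\sum_a o_a\,\sigma_a\otimes\sigma_{a+j})/4$, where $o_a=\pm1$ are the outcomes and $j=0$ for a plain swap. Thus each $p_y^P$ is a fixed linear combination of moments. Conversely, each moment is the mean of a product of outcomes under some setting. Since $p_y^P>0$ on $\Omega$, we have:

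\smallskip
\noindent(M) \emph{Two points have the same statistics if and only if they have the same moments, and $F(\dot R)=0$ if and only if $\dot m=0$ for every moment.}
\smallskip

The individual outcomes matter. If plain swaps are Pauli corrected and the outcomes are then discarded, only labelings with one common label at all swaps remain. The off-diagonal entries of interior links are then invisible (cf.\ \cite{davies}).

\subsection{The FIM rank at every parameter value}

Let $A_{Pe}$ be the number of times that $P$ traverses $e$. For the cyclic probes of \cite{source}, this is twice the incidence matrix used there. Removing a traversal $\tau$ of $e$ from $P$ leaves two pieces, attached at $e^-$ and $e^+$. Let $c_\tau^-,c_\tau^+\in\mathbb Z^L$ count the links in these pieces, so that $c^-_\tau+\mathbf 1_e+c^+_\tau$ is the row $A_P$.

Let $\mathbf B_e$ have the rows $c^-_\tau-c^-_{\tau'}$, for all traversals $\tau,\tau'$ of $e$ in all probes. These rows arise from splicing two probes at $e$: the walk with counts $c_\tau^-+\mathbf 1_e+c^+_{\tau'}$ differs from a row of $\mathbf A$ by $c^-_\tau-c^-_{\tau'}$.

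Let $\Gamma_e$ be the graph on $\{0,1,2,3\}$ that joins $a\ne b$ when $R_e[a,b]\ne0$ or $R_e[b,a]\ne0$. Put $\delta_0=0$. For plain swaps, let $K=K(R)$ be the space of triples $\delta=(\delta_1,\delta_2,\delta_3)$ of vectors in $\R^L$ such that
\begin{equation}\label{K}
\begin{aligned}
\mathbf A\delta_a&=0&&\text{for all }a,\\
\mathbf B_e\delta_a&=\mathbf B_e\delta_b&&\text{for all $e$ and all edges $ab$ of }\Gamma_e .
\end{aligned}
\end{equation}
For rotated swaps, also require $\delta_1=\delta_2=\delta_3$. For $\delta\in K$, define
\begin{equation}\label{gauge}
R^\delta_e[a,b]=R_e[a,b]\exp(-c^-_\tau\cdot\delta_a-c^+_\tau\cdot\delta_b),
\end{equation}
where $\tau$ is any traversal of $e$. When $\mathbf A\delta_b=0$, the exponent equals
\begin{equation}\label{expo}
\delta_b(e)-c^-_\tau\cdot(\delta_a-\delta_b).
\end{equation}
By \eqref{K}, the right side of \eqref{gauge} therefore does not depend on $\tau$.

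\begin{theorem}\label{t1}
For every probe set and every $R\in\Omega$,
\begin{equation}
\rank F=15L-\dim K(R).
\end{equation}
The points of $\Omega$ with the same statistics as $R$ are exactly the points $R^\delta$, $\delta\in K(R)$, that lie in $\Omega$. Nonsingularity of $F$, local identifiability and global identifiability are equivalent at $R$.
\end{theorem}

\begin{proof}
Fix a traversal $\tau$ of $e$. Give the label $a$ to its qubit at $e^-$ and to the piece attached there, and give the label $b$ to all other qubits. The moment is
\begin{equation}\label{step}
R_e[a,b]\prod_{f\in E}R_f[a,a]^{c^-_\tau(f)}\,R_f[b,b]^{c^+_\tau(f)},
\end{equation}
in which only the first factor can vanish.

Suppose that $R'\in\Omega$ has the same moments as $R$. By \eqref{signs}, $\delta_a(f)=\log(R'_f[a,a]/R_f[a,a])$ is real. Equating \eqref{step} at $R$ and $R'$ shows that $R'_e[a,b]$ equals the right side of \eqref{gauge} for every $\tau$. Taking $a=b$ gives $\mathbf A\delta_a=0$. If $R_e[a,b]\neq0$, then \eqref{expo} is the same for all $\tau$, which gives $\mathbf B_e\delta_a=\mathbf B_e\delta_b$. With rotated swaps, take $a,b\ne0$, and label the two qubits of $\tau$ by $b$ and all others by $a$. The ratio of this moment to that of the constant labeling $a$ is $R_e[b,b]/R_e[a,a]$, so $\delta_a(e)=\delta_b(e)$. In both cases $\delta\in K$ and $R'=R^\delta$.

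Conversely, let $\delta\in K$ and take any labeling of a probe $P$. Let $q_i$ count the links in the first $i$ steps. Suppose that step $i$ is entered with label $a$ and left with label $b$. Replacing $R$ by $R^\delta$ multiplies its factor in \eqref{moment} by
\[
e^{-q_{i-1}\cdot\delta_a-(A_P-q_i)\cdot\delta_b}=e^{q_i\cdot\delta_b-q_{i-1}\cdot\delta_a}.
\]
The two labels at a swap select the same vector of $\delta$, so the product over $i$ telescopes. It equals $1$, because $q_0=0$ and $q_{k_P}=A_P$. By (M), this proves the second claim.

Now let $F(\dot R)=0$ and put $\delta_a(f)=\dot R_f[a,a]/R_f[a,a]$. The derivative of \eqref{step} vanishes, so
\begin{equation}\label{tangent}
\dot R_e[a,b]=-R_e[a,b]\,(c^-_\tau\cdot\delta_a+c^+_\tau\cdot\delta_b)
\end{equation}
for every $\tau$. The comparisons made above give $\delta\in K$. Conversely, for $\delta\in K$, the vector \eqref{tangent} is tangent to the curve $s\mapsto R^{s\delta}$, along which the statistics are constant. It determines $\delta$ through its diagonal entries. Hence $\ker F\cong K$.

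If $K=0$, then $R$ is globally identifiable. Otherwise, for $0\ne\delta\in K$ and small $s\neq0$, the points $R^{s\delta}$ lie in $\Omega$, differ from $R$, and have the same statistics.
\end{proof}

Both \eqref{gauge} and \eqref{tangent} preserve zero entries. Theorem~\ref{t1} therefore also holds when some off-diagonal entries are known to vanish, with $15L$ replaced by the number of free entries. Choi states of general channels have $R_e[a,0]=0$ for $a\ne0$, which gives rank $12L-\dim K$. Pauli channels with plain swaps give $3\rank\mathbf A$. Restricting further to Werner states imposes $\delta_1=\delta_2=\delta_3$ and gives $\rank\mathbf A$, the identity of \cite{source}.

The theorem also covers direct transmission, in which intermediate nodes never measure. The sender prepares a random Pauli eigenstate, and each intermediate node applies a random, recorded Pauli gate. Let $R_e[a,b]=\frac12\Tr[\sigma_b\Lambda_e(\sigma_a)]$, where the channel $\Lambda_e$ acts in both directions, has a positive definite Choi state, and has $R_e[a,a]>0$. A Pauli gate multiplies $\sigma_a$ by a sign, and these signs are orthogonal characters of the gate. Correlating the output with them isolates the monomials \eqref{moment} of plain swaps, with $e^-$ the input of each traversal. Thus (M) and the proof apply, and the rank is $12L-\dim K$.

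\subsection{A local criterion for generic links}

The \emph{swap graph} $H$ has the $2L$ ports as vertices. It joins two ports if some probe swaps them, and has a loop at a port where a probe turns back. Every component of $H$ lies within one node of $G$. A port is \emph{anchored} if it holds a terminal qubit of some probe. Let $\beta$ be the number of components of $H$ that are bipartite and have no anchored port, and let $\nu=L-\rank\mathbf A$.

\begin{theorem}\label{t2}
The space $\mathcal Z=\ker\mathbf A\cap\bigcap_e\ker\mathbf B_e$ has dimension $\beta$. For either type of swap:
\begin{enumerate}
\item[(a)] Every $R\in\Omega$ is identifiable if and only if $\nu=0$.
\item[(b)] If $\beta=0$, every $R$ with all $\Gamma_e$ connected is identifiable, and hence almost every $R$ is. If $\beta>0$, no $R$ is identifiable.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $W$ be the space of real functions $h$ on ports that vanish at anchored ports and satisfy $h(p)+h(p')=0$ on every edge $pp'$ of $H$. Such a function alternates in sign along paths, so $\dim W=\beta$.

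For $x\in\mathcal Z$, put $h(e^\pm)=c^\pm_\tau\cdot x$, which does not depend on $\tau$. At a terminal the attached piece is empty, so $h=0$. At a swap, the pieces attached to the two ports make up the whole probe, so their values sum to $A_P\cdot x=0$. Thus $h\in W$. The map $x\mapsto h$ is injective, because $x(e)=-h(e^-)-h(e^+)$.

Given $h\in W$, define $x$ by this last formula. Induction along a probe shows that $q_{i-1}\cdot x$ is the value of $h$ at the entry port of step $i$, and that $-q_i\cdot x$ is its value at the exit port. The last step gives $A_P\cdot x=0$. Hence $c_\tau^\pm\cdot x=h(e^\pm)$ for all $\tau$, and $x\in\mathcal Z$. So $\mathcal Z\cong W$.

For (a), $K\subseteq(\ker\mathbf A)^3$ always. At a Werner point the graphs $\Gamma_e$ have no edges, so $(x,x,x)\in K$ for all $x\in\ker\mathbf A$. For (b), $(x,x,x)\in K(R)$ for all $x\in\mathcal Z$ and all $R$. If every $\Gamma_e$ is connected, \eqref{K} gives $\mathbf B_e\delta_a=\mathbf B_e\delta_0=0$, so $K\subseteq\mathcal Z^3$.
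\end{proof}

\section{Key Results}

\subsection{Rank for common noise classes}

Table~\ref{tab} evaluates Theorem~\ref{t1} when all $\Gamma_e$ have the same components. For plain swaps, \eqref{K} says that $\delta_a\in\ker\mathbf A$, and that $\delta_a-\delta_b\in\mathcal Z$ within each component. If $c$ components avoid the label $0$, this gives $\dim K=c\nu+(3-c)\beta$. For rotated swaps, only edges at the label $0$ impose a condition $\mathbf B_e\delta_1=0$. Such an edge exists exactly when a marginal of $\rho_e$ is not maximally mixed.

\begin{table}[htbp]
\centering
\caption{FIM rank deficiency $15L-\rank F$. Always $\beta\le\nu$.}
\label{tab}
\footnotesize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{LINK NOISE} & \textbf{COMPONENTS} & \textbf{PLAIN} & \textbf{ROTATED}\\
\hline
Pauli & $0\,|\,1\,|\,2\,|\,3$ & $3\nu$ & $\nu$\\
\hline
Pauli and amplitude damping & $03\,|\,1\,|\,2$ & $2\nu+\beta$ & $\beta$\\
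\hline
Generic unital & $0\,|\,123$ & $\nu+2\beta$ & $\nu$\\
\hline
Generic & $0123$ & $3\beta$ & $\beta$\\
\hline
\end{tabular}
\end{table}

Consider the three-link star of \cite{source}, with cyclic probes $e_1e_2e_2e_1$ and $e_1e_3e_3e_1$. The central ports form a path in $H$, and $\nu=\beta=1$. With plain swaps, the rank is $42$ out of $45$ at every point. The obstruction found in \cite{source} thus persists for all link noise. Adding the probe $e_1e_1$ gives $\nu=0$, and all $45$ parameters become globally identifiable everywhere.

One monitor achieves $\nu=0$ on every connected network. For each link, probe out and back along a breadth-first tree path to its nearer end, followed by the link itself. Ordering the links by probe length makes $\mathbf A$ triangular with nonzero diagonal, as in \cite{learn}. These probes therefore identify general link states, and also general channels under direct transmission.

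The condition $\nu=0$ requires at least $L$ probes, whereas one probe can achieve $\beta=0$. Take a closed walk from the monitor that crosses each link twice, and replace one crossing of each link $e$ by $eee$. This walk has length $4L$ and puts a loop at every port.

Unknown swap noise can be included. Suppose that each plain BSM at a repeater $v$ is preceded by depolarizing noise with parameter $\eta_v\in(0,1)$ on one qubit. A moment then gains a factor $\eta_v$ for each swap at $v$ with a nonzero label. Locally prepared Werner pairs with parameter $\eta_v$ only raise this exponent. Append to $\mathbf A$ one column for each $\eta_v$, holding its exponent in the constant nonzero labelings. If the enlarged matrix has full column rank, those labelings determine all $R_e[a,a]$ and $\eta_v$ through a log-linear system, and \eqref{step} determines the remaining entries. The same argument applied to derivatives shows that $F$ is nonsingular. In the absence of memory decoherence, the probe sets of \cite{nonideal} that identify Werner links and swap noise therefore also identify general links and swap noise under our readout.

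\subsection{Topology and monitor placement}

Now let the probes be all simple paths between distinct monitors. Fix a repeater $v$. A node $z\neq v$ \emph{dominates} $x$ if every path in $G-v$ from $x$ to a monitor contains $z$. Call $v$ \emph{serial} if there are two nodes such that each neighbor of $v$ is dominated by one of them. Every repeater of degree two is serial.

\begin{theorem}\label{t3}
The simple paths cover all links if and only if, for every node $v$, each component of $G-v$ contains a monitor. In that case $\beta$ is the number of serial repeaters. Generic links are thus identifiable exactly when this covering condition holds and no repeater is serial.
\end{theorem}

\begin{proof}
If a component of $G-v$ has no monitor, no simple path between monitors can enter it. Assume that there is no such component. At a monitor $v$, each link extends through $G-v$ to another monitor, so all ports at $v$ are anchored.

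Let $v$ be a repeater. The ports toward neighbors $x$ and $x'$ are adjacent in $H$ exactly when $G-v$ has disjoint paths from $x$ and $x'$ to monitors. By Menger's theorem, this fails exactly when $x$ and $x'$ have a common dominator.

Fix a path from $x$ to a monitor in $G-v$, and let $t(x)$ be the last dominator of $x$ on it. Domination is transitive, so $t(x)$ is dominated only by itself. It also dominates every dominator $z$ of $x$: otherwise we could follow the path to $z$ and continue to a monitor avoiding $t(x)$. Thus $t(x)$ is the unique dominator of $x$ that is dominated only by itself, and $t(z)=t(x)$. It follows that $x$ and $x'$ have a common dominator exactly when $t(x)=t(x')$.

The ports at $v$ therefore form a complete multipartite graph, with one part for each value of $t$. If there were only one value, that node would separate $v$ from all monitors, contrary to assumption. So this graph is connected and has no isolated port, which proves coverage. It is bipartite exactly when $t$ takes two values, that is, when $v$ is serial.
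\end{proof}

If $G$ is 3-connected, \emph{any two monitors} identify generic links. Indeed, $G-v$ is 2-connected, so any two of the at least three neighbors of a repeater $v$ have disjoint paths to the monitors. For Werner links, two monitors never suffice \cite{ma}. Weights $+1$ on the links at one monitor and $-1$ on those at the other, with $0$ on a link joining them, give a null vector of $\mathbf A$.

The gap can grow linearly with the network. Take a 3-connected graph with $m$ links. For each link $uv$, add two nodes $x,y$ that form a complete graph with $u,v$. The result is 2-connected and has $n\le 2m/3+2m$ nodes. If neither $x$ nor $y$ is a monitor, then weights $+1$ on $ux,uy$ and $-1$ on $vx,vy$ sum to zero on every probe. Werner links thus need at least $m\ge3n/8$ monitors.

For generic links, any two original nodes suffice as monitors. Each original repeater still has three neighbors with pairwise disjoint paths to the monitors. The neighbors $u,v,y$ of $x$ also have this property: $u$ and $v$ have disjoint paths in the original graph, and $y$ can be prepended to either path. So no repeater is serial.

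\subsection{Estimation precision}

With $N$ runs of each probe, the Cram\'er--Rao bound (CRB) in the worst unit direction is $1/(N\lambda_{\min}(F))$. Write $r_p\in\R^3$ for the Bloch vector of the marginal at port $p$, and $T_e=(R_e[a,b])_{a,b\ge1}$. Norms are Euclidean or Frobenius unless marked otherwise. Let $\Delta$ be the maximum degree of $G$.

\begin{theorem}\label{t4}
Let $R\in\Omega$.
\begin{enumerate}
\item[(a)] If all $r_p=0$ and all $\|T_e\|_{\rm op}\le w<1$, then for either type of swap and every link $e$,
\[
\lambda_{\min}(F)\le\frac{\sum_P A_{Pe}^2\,w^{2k_P}}{(1-w^2)\|T_e\|^2}.
\]
\item[(b)] If the swaps are rotated, $\beta=0$, and all $\|r_p\|\ge\gamma>0$, then
\[
\lambda_{\min}(F)\ge\frac{\gamma^4}{720\,\Delta^3}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take $\dot T_e=T_e$ and all other derivatives zero. Only labelings that are everywhere zero or everywhere nonzero contribute. Given the settings, the swap outcomes are therefore uniform, and the terminal outcomes $o,o'$ have conditional probabilities $(1+oo't)/4$. Here $t$ is an entry of a product of $k_P$ matrices $T_f$ or $T_f^\top$, interleaved with signed permutation matrices. Thus $|t|\le w^{k_P}$ and $\dot t=A_{Pe}t$. The claim follows from $F_P(\dot R)=\E[\dot t^2/(1-t^2)]$.

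(b) Fix $\dot R$, and let $\partial$ denote the derivative in this direction. Suppose that statistics $Y_i$ of one run of $P$ satisfy $\Var\langle z,Y_i\rangle\le\kappa\|z\|^2$ for all $z$. Suppose also that they split into $g$ groups, each of which is mutually independent. Then
\begin{equation}\label{info}
F_P(\dot R)\ge\frac1{g\kappa}\sum_i\|\partial\E Y_i\|^2 .
\end{equation}
To see this, apply the Cauchy--Schwarz bound $(\partial\E f)^2\le F_P(\dot R)\Var f$ to $f=\sum_i\langle z_i,Y_i\rangle$, where $i$ runs over one group and $z_i=\partial\E Y_i$ is held fixed. Then average over the groups.

\emph{Marginals.} At a swap of ports $p,p'$ with setting $j$, form the $3\times3$ matrix $S$ with entries $3o_a$ at positions $(a,a+j)$ and zeros elsewhere. At a terminal port $p$, form the vector $S$ with three times the outcome in the measured coordinate and zeros elsewhere. Then $\E S$ equals $r_pr_{p'}^\top$ or $r_p$, respectively, and $\E\langle z,S\rangle^2\le9\|z\|^2$. Alternate measurements along a probe act on disjoint copies, so \eqref{info} holds with $g=2$ and $\kappa=9$.

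Let $n_p=r_p/\|r_p\|$, held fixed from now on, and write $\dot r_p=\|r_p\|(h_pn_p+g_p)$ with $g_p\perp n_p$. By orthogonality,
\[
\|\partial(r_pr_{p'}^\top)\|^2\ge\gamma^4\big[(h_p+h_{p'})^2+\|g_p\|^2+\|g_{p'}\|^2\big].
\]
Also $\|\dot r_p\|^2\ge\gamma^4(h_p^2+\|g_p\|^2)$. Every port is anchored or lies on an edge of $H$, so
\[
18\gamma^{-4}F(\dot R)\ge\sum_CQ_C+\sum_p\|g_p\|^2 .
\]
Here $C$ runs over the components of $H$, and
\[
Q_C=\sum_{pp'\in E(C)}(h_p+h_{p'})^2+\sum_{p\in C\text{ anchored}}h_p^2 .
\]
A component has at most $\Delta$ ports. Since $\beta=0$, it contains an anchored port or an odd cycle, possibly a loop. Follow a shortest path from $p$ to that port or cycle. On an odd cycle, $h$ at any vertex is half an alternating sum of the edge terms $h_p+h_{p'}$. Thus $h_p$ is a combination of at most $\Delta$ distinct terms squared in $Q_C$, with coefficients of modulus at most one. Hence $h_p^2\le\Delta Q_C$, and
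\begin{equation}\label{X}
X:=\sum_p(h_p^2+\|g_p\|^2)\le18\Delta^2\gamma^{-4}F(\dot R).
\end{equation}
Since $\|r_p\|\le1$, we also have $\sum_p\|\dot r_p\|^2\le X$.

\emph{Correlations.} Choose one traversal of each link $e$, and form a vector at each of its two ends. At a terminal, take $S$. At a swap, contract $S$ with $n_p$ on the index of the other port $p$ of that swap. Both vectors have norm $3$, so their outer product $Y_e$ has norm $9$. Its mean is $\lambda^-\lambda^+T_e$, where $\lambda^\pm$ is $n_p\cdot r_p$ at a swap and $1$ at a terminal. Thus
\[
\partial\E Y_e=\lambda^-\lambda^+\big[\dot T_e+(h^-_e+h^+_e)T_e\big],
\]
where $h^\pm_e$ is the corresponding $h_p$, or $0$ at a terminal. Each $Y_e$ involves at most three consecutive copies, so \eqref{info} holds with $g=3$ and $\kappa=81$.

We have $\lambda^\pm\ge\gamma$, and $\Tr\rho_e^2\le1$ gives $\|T_e\|^2\le3$. Each port $p$ occurs at most $\Delta$ times among the $h^\pm_e$. Therefore
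\begin{align*}
\sum_e\|\dot T_e\|^2&\le\frac2{\gamma^4}\sum_e\|\partial\E Y_e\|^2+12\sum_e\big[(h^-_e)^2+(h^+_e)^2\big]\\
&\le486\gamma^{-4}F(\dot R)+12\Delta X .
\end{align*}
Together with \eqref{X}, this gives
\[
\|\dot R\|^2\le(18\Delta^2+486+216\Delta^3)\gamma^{-4}F(\dot R),
\]
and the bracket is at most $720\Delta^3$.
\end{proof}

If both ends of $e$ are at least $\ell$ hops from every monitor, each probe through $e$ has $k_P\ge2\ell+1$. For fixed $w$, its contribution in (a) is then exponentially small in $\ell$. This case includes the Werner model. The bound in (b) does not depend on $\ell$, $L$ or the probe lengths, and it applies when both halves of each pair undergo amplitude damping. With the single probe of length $4L$, a total of $4LN$ link pairs gives a CRB of at most $720\Delta^3/(N\gamma^4)$ in every direction. For fixed $\Delta$ and $\gamma$, this is the same scaling as direct QST of every link.

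\section{Significance and Impact}

These results place QNT on the same footing as QST and QPT, with a full state or channel attached to each link. The incidence rank of \cite{source} is the worst case over link noise, and Pauli links attain it. Generic links are governed by the swap graph instead. They can require fewer probes and monitors, and non-unital noise can remove the exponential loss of precision with distance. Twirling the links before tomography, or discarding the swap outcomes, gives up this information.

The results assume independent and stationary link states, calibrated monitors, and the signs \eqref{signs}. Some such restriction is necessary for plain swaps, because conjugating all ports of a repeater by one Pauli operator changes no statistics. For Pauli channels, the protocol of \cite{mergecast} also recovers signs and treats preparation and measurement errors, which we do not. Theorem~\ref{t4} concerns the CRB; finite-sample guarantees and time-dependent memory noise for general links remain open.

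\smallskip
\textbf{Keywords}---Quantum Network Tomography, Identifiability, Fisher Information Matrix, Non-Pauli Noise, Entanglement Swapping.

\begin{thebibliography}{99}

\bibitem{james} D. F. V. James, P. G. Kwiat, W. J. Munro, and A. G. White, ``Measurement of qubits,'' \emph{Phys. Rev. A}, vol. 64, 052312, 2001.

\bibitem{mohseni} M. Mohseni, A. T. Rezakhani, and D. A. Lidar, ``Quantum-process tomography: Resource analysis of different strategies,'' \emph{Phys. Rev. A}, vol. 77, 032322, 2008.

\bibitem{qnt} M. G. De Andrade, J. Navas, S. Guha, I. Monta\~no, M. Raymer, B. Smith, and D. Towsley, ``Quantum network tomography,'' \emph{IEEE Network}, vol. 38, no. 5, pp. 114--122, 2024.

\bibitem{source} A. K. Raghunadhan, M. G. De Andrade, D. Towsley, I. Dey, D. Kilper, and N. Marchetti, ``Identifiability in quantum state, process, and network tomography,'' arXiv:2609.13584, 2026.

\bibitem{learn} A. K. Raghunadhan \emph{et al.}, ``Learnability, identifiability, and monitor placement in quantum network tomography,'' arXiv:2603.05777, 2026.

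\bibitem{bsm} A. K. Raghunadhan \emph{et al.}, ``Identifiability and estimation precision in quantum network tomography with imperfect Bell-state measurements,'' arXiv:2608.21692, 2026.

\bibitem{nonideal} A. K. Raghunadhan \emph{et al.}, ``Non-idealities and multiparameter estimation in quantum network tomography,'' arXiv:2612.22827, 2026.

\bibitem{mergecast} X. Wang, M. G. De Andrade, G. Avis, Y.-Z. J. Chen, M. Hajiesmaili, and D. Towsley, ``Quantum network tomography for general topology with SPAM errors,'' arXiv:2511.01074, 2025.

\bibitem{freeride} M. Wang, X. Wang, M. Liu, and J. C. S. Lui, ``Freeriding on entanglement distillation to achieve quantum network tomography,'' arXiv:2612.00714, 2026.

\bibitem{telephone} A. Rahman, M. L. Stevens, C. M. Nunn, D. E. Jones, B. T. Kirby, and J. M. Lukens, ``A quantum game of telephone,'' arXiv:2608.03963, 2026.

\bibitem{zhang} Z. Zhang, S. Chen, Y. Liu, and L. Jiang, ``A generalized cycle benchmarking algorithm for characterizing mid-circuit measurements,'' arXiv:2406.02669, 2024.

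\bibitem{hines} J. Hines and T. Proctor, ``Pauli noise learning for mid-circuit measurements,'' arXiv:2406.09299, 2024.

\bibitem{chen} S. Chen, Y. Liu, M. Otten, A. Seif, B. Fefferman, and L. Jiang, ``The learnability of Pauli noise,'' \emph{Nat. Commun.}, vol. 14, 52, 2023.

\bibitem{davies} B. Davies, G. Avis, and S. Wehner, ``On the accuracy of twirled approximations in repeater chains,'' arXiv:2509.16689, 2025.

\bibitem{ma} L. Ma, T. He, K. K. Leung, A. Swami, and D. Towsley, ``Identifiability of link metrics based on end-to-end path measurements,'' in \emph{Proc. ACM IMC}, 2013.

\end{thebibliography}

\end{document}
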